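\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of ill-posedness for NLS]
{A short proof of ill-posedness\\ for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christ, Colliander and Tao showed that the flow of the Schr\"odinger equation on
$\R^d$ with a power nonlinearity of either sign is not uniformly continuous in
$H^s$ when $s$ lies below the scaling or the Galilean threshold. We prove this by
one construction, valid for all such $s$. The solutions are narrow beams in a
converging spherical wave. They are compared with an ODE only in $L^2$, and their
separation is detected by a single test function. The separation occurs at any
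prescribed time, and less smoothness is required of the nonlinearity than before.
\end{abstract}

\maketitle

\section{Introduction}

We study the dependence on the initial datum in the Cauchy problem
\begin{equation}\label{NLS}\tag{gNLS}
\left\{
\begin{aligned}
-iu_t+\Delta u&=F(u):=\omega|u|^{p-1}u,\\
u(0)&=u_0\in H^s(\R^d),
\end{aligned}
\right.
\end{equation}
where $p>1$, and either $\omega=+1$ (defocusing) or $\omega=-1$ (focusing).
Throughout, $k$ is the least integer greater than $d/2$, and we assume that
\begin{equation}\label{hyp}
p \text{ is an odd integer, or } p>k.
\end{equation}
Every Schwartz datum then has a unique local solution in $C_tH^k$. Local
well-posedness in $H^s$, in the sense considered here, requires that on each ball
of $H^s$ the resulting solution map be uniformly continuous into $C([0,T];H^s)$
for some $T>0$.

Two symmetries indicate when this can hold. Galilean boosts preserve the $L^2$
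norm, and scaling preserves the $\dot H^{s_c}$ norm, where
\[
s_c:=\frac d2-\frac2{p-1}.
\]
For a sufficiently smooth nonlinearity the problem is well-posed when $s\ge0$ and
$s>s_c$, by work of Cazenave and Weissler \cite{CW}.

\subsection{Ill-posedness results}

Below these thresholds, the focusing equation can be treated by applying the
symmetries to solitons or to blowup solutions; see for instance \cite{KPV}.
Christ, Colliander and Tao handled the defocusing sign as well, first for
$(p,d)=(3,1)$ in \cite{CCT1}, and then in general in \cite[Theorem~1]{CCT2}. Our
aim is a short proof of the general theorem.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\omega=\pm1$, let $p>1$ satisfy \eqref{hyp}, and let
$s<\max(0,s_c)$. There are $C,c>0$, depending only on $d,p,s$, with the following
property. Given $0<\delta,\eps<1$ and $T>0$, one can find solutions
$u_1,u_2\in C([0,T];H^k)$ of \eqref{NLS}, with data in $C_c^\infty(\R^d)$, such
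that
\begin{gather}
\|u_1(0)\|_{H^s},\ \|u_2(0)\|_{H^s}\le C\eps,\label{size}\\
\|u_1(0)-u_2(0)\|_{H^s}<C\delta,\label{close}\\
\|u_1(T)-u_2(T)\|_{H^s}>c\eps.\label{far}
\end{gather}
Consequently the map $u(0)\mapsto u(T)$ is not uniformly continuous on any ball
about the origin of $H^s$, and \eqref{NLS} is ill-posed in $H^s$.
\end{theorem}

When $p$ is not an odd integer, \cite{CCT2} assumes $p\ge k+1$, which is stronger
than \eqref{hyp}.

The proof in \cite{CCT2} approximates an equation with small dispersion by an ODE,
in a weighted Sobolev space and over a logarithmically long time. (A related
approximation goes back to Kuksin \cite{Ku}.) It then divides into three cases:
boosts and phase decoherence for $s<0$, scaling and decoherence for $s=0$, and
growth of Sobolev norms for $s>0$. Streamlined versions of the supercritical part
appear in \cite[Appendix]{BGT}, \cite{Tz} and \cite[Appendix~B]{Ca1}. They retain
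the logarithmic time scale and the error estimates in high Sobolev norms. These
arguments give \eqref{far} at a small time selected by the construction, and do
not control the solutions up to a time $T$ given in advance. A different method,
based on power series \cite{Ki,Oh}, gives stronger conclusions for polynomial
nonlinearities in a range of negative $s$.

Our proof has no cases. We use a wave packet whose frequencies stay within about
$N^\theta$ of a point of size $N$, where $0\le\theta<1$. On such a packet the
$H^s$ norm behaves like $N^s$ times the $L^2$ norm, whatever the sign of $s$, so
we give it $L^2$ norm of order $\eps N^{-s}$. The packet travels towards a focus,
which it would reach after time $T$. While its dispersion is still negligible, it
can acquire a nonlinear phase of order $(\eps N^{\theta s_c-s})^{p-1}$. This is
large if $s<\theta s_c$, and the two thresholds merge in the identity
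\[
\max(0,s_c)=\sup_{0\le\theta<1}\theta s_c.
\]
We move the focus until the phase has exactly the value that puts two nearby
solutions in opposition at time $T$. Since that value is fixed before $N$ is
chosen, no logarithmic time scale occurs. Since \eqref{far} is obtained by duality,
the only $H^s$ and $H^{-s}$ norms that we compute are those of explicit functions,
and upper bounds for them suffice.

Section~\ref{sec:ode} contains the ODE approximation, and
Section~\ref{sec:decoherence} proves Theorem~\ref{thm:main}. Apart from elementary
analysis, the proof uses only the Gagliardo--Nirenberg inequalities.

The same approximation also gives norm inflation. This supplement is proved in
Section~\ref{sec:inflation}, and Theorem~\ref{thm:main} does not depend on it.

\begin{theorem}\label{thm:inflation}
Let $d,\omega,p$ be as in Theorem~\ref{thm:main}. Suppose that $s<s_c$, and that
either $s>0$ or $s\le-d/2$. For every $\eps>0$ there are $T\in(0,\eps)$ and a
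solution $u\in C([0,T];H^k)$ of \eqref{NLS} with $u(0)\in C_c^\infty$,
$\|u(0)\|_{H^s}<\eps$ and $\|u(T)\|_{H^s}>1/\eps$.
\end{theorem}

This is the norm inflation of \cite[Theorem~2]{CCT2}. For $s\le-d/2$ the condition
$s<s_c$ is not stated there, although it is used in the proof; it is automatic
unless $d=1$ and $p\le3$.

\subsection{Further remarks}

The ingredients have the following sources. The decoherence of two nearby multiples
of one profile is the mechanism of \cite{CCT1,CCT2}, and a profile which is constant
on a ball is used in \cite[\S9]{CCT2} for the wave equation. Our change of variables
is the pseudo-conformal transformation, applied to a translated profile. That
transformation was combined with an ODE approximation in \cite{CCT1}, following
Ozawa \cite{Oz} and a suggestion of Nakanishi, and Lemma~\ref{lem:norm} is a variant
of the modulation bound \cite[Lemma~2.1]{CCT1}.

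The closest precedent for our use of a focus is the work of Carles \cite{Ca1,Ca2}.
He obtains nonlinear phase shifts, and $L^2$ instability, just before a focal time
for defocusing semiclassical equations which are cubic at the origin, in dimensions
$d\ge2$. The pseudo-conformal transformation is also combined with small dispersion
in \cite{GSWY}, for a final data problem. What we add is the choice of a narrow beam
and of the position of its focus, which together with duality reduces the whole
range $s<\max(0,s_c)$ to one $L^2$ estimate.

We write $\|\cdot\|_q$ for the $L^q$ norm, $\la\cdot,\cdot\ra$ for the $L^2$ inner
product, and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. The Fourier transform is unitary, and
$\|f\|_{H^s}=\|\la\xi\ra^s\widehat f\|_2$.

\section{Small dispersion analysis}\label{sec:ode}

Let $\alpha,\beta\ge0$ be continuous functions on $[0,T]$, and consider
\begin{equation}\label{eq:v}
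-iv_t+\alpha(t)\Delta v=\beta(t)F(v),\qquad v(0)=w\in H^k.
\end{equation}
We first recall the standard local theory (compare \cite[\S4.10]{Caz}). It rests on
three inequalities:
\begin{align}
\|F(f)-F(g)\|_2&\le C(\|f\|_\infty+\|g\|_\infty)^{p-1}\|f-g\|_2,\label{lip}\\
\|f\|_\infty&\le C\|f\|_2^{1-d/(2k)}\|f\|_{H^k}^{d/(2k)},\label{GN}\\
\|F(f)\|_{H^k}&\le C\|f\|_\infty^{p-1}\|f\|_{H^k}.\label{moser}
\end{align}
The first comes from the mean value theorem, and the second is a
Gagliardo--Nirenberg inequality \cite{Ni}. The third is Moser's inequality. To
check it, note that by \eqref{hyp} a derivative of $F(f)$ of order $1\le m\le k$ is
a sum of terms bounded by $C|f|^{p-j}|\nabla^{m_1}f|\cdots|\nabla^{m_j}f|$, with
$j\le p$, $m_i\ge1$ and $\sum m_i=m$. Then apply H\"older's inequality and the bound
$\|\nabla^lf\|_{2m/l}\le C\|f\|_\infty^{1-l/m}\|\nabla^mf\|_2^{l/m}$,
$1\le l\le m$, also from \cite{Ni}.

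The linear propagators $\exp(-i(\int_{t'}^t\alpha)\Delta)$ of \eqref{eq:v} are
unitary on every $H^\sigma$. Hence, for a time depending only on $\|w\|_{H^k}$ and
$\max\beta$, the Duhamel map is a contraction in the $C_tL^2$ norm on the closed set
where $\sup_t\|v(t)\|_{H^k}\le2\|w\|_{H^k}$. Its fixed point belongs to $C_tH^k$,
because $F(v)\in L^\infty_tH^k$. By \eqref{moser} and Gronwall's inequality,
\begin{equation}\label{tame}
\|v(t)\|_{H^k}\le\|w\|_{H^k}
\exp\Big(C\int_0^t\beta(t')\|v(t')\|_\infty^{p-1}\,dt'\Big).
\end{equation}
Thus $v$ continues to time $T$ unless $\|v\|_\infty$ becomes unbounded. By
\eqref{lip} and Gronwall's inequality, two solutions in $C_tL^2\cap L^\infty_{t,x}$
with the same datum coincide. These two facts show that
\begin{equation}\label{persist}
\text{\emph{a solution in $C([0,T];L^2)\cap L^\infty_{t,x}$ with datum in $H^k$
lies in $C([0,T];H^k)$.}}
\end{equation}
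All of this applies to \eqref{NLS}, which is the case $\alpha=\beta=1$.

Call $w$ a \emph{profile} if both $w$ and $|w|^{p-1}$ belong to $C_c^\infty(\R^d)$.
The ODE $-iV_\tau=F(V)$, $V(0)=w$, then has the smooth solution
\begin{equation}\label{V}
V(\tau)=w\,e^{i\omega\tau|w|^{p-1}}.
\end{equation}

\begin{lemma}\label{lem:ode}
Let $w$ be a profile and let $K>0$. There are $\nu_0,C_0>0$, depending only on
$d,p,w,K$, such that whenever
\[
\nu:=\int_0^T\alpha\,dt\le\nu_0\qquad\text{and}\qquad\int_0^T\beta\,dt=K,
\]
the problem \eqref{eq:v} has a solution $v\in C([0,T];H^k)$, and
$\|v(T)-V(K)\|_2\le C_0\nu$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $d,p,w,K$. Put $B(t)=\int_0^t\beta\in[0,K]$
and $z=v-V(B)$. The function $V(B)$ is bounded in each Sobolev space, and
\[
-iz_t+\alpha\Delta z=\beta\big(F(v)-F(V(B))\big)-\alpha\Delta V(B),\qquad z(0)=0.
\]
Consider an interval $[0,t_0]$ on which $v$ exists and $\|z\|_\infty\le1$. There
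$\|v\|_\infty\le\|w\|_\infty+1$, so \eqref{tame} gives $\|z\|_{H^k}\le C$, while
Duhamel's formula and \eqref{lip} give
\[
\|z(t)\|_2\le C\nu+C\int_0^t\beta(t')\|z(t')\|_2\,dt'.
\]
Therefore $\|z\|_2\le Ce^{CK}\nu$. By \eqref{GN}, $\|z\|_\infty\le\frac12$ on
$[0,t_0]$ if $\nu_0$ is small. By continuity these bounds hold as long as $v$ exists.
In particular $v$ stays bounded, so it exists up to time $T$.
\end{proof}

\section{Decoherence: The full range $s<\max(0,s_c)$}\label{sec:decoherence}

Fix $\theta\in[0,1)$ with $s<\theta s_c$. Let $N\ge1$ and $W=N^\theta$, and let $e_1$
be the first coordinate vector. For $r>0$ define a unitary operator on $L^2(\R^d)$ by
\begin{equation}\label{P}
P_rf(x):=(Wr)^{-d/2}e^{i|x|^2/4r}f(y),\qquad
y:=\frac1W\Big(\frac xr-2Ne_1\Big).
\end{equation}
Here $r$ will be the time remaining until the focus. The phase in \eqref{P} has
gradient $x/2r=Ne_1+Wy/2$, which explains the following bound.

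\begin{lemma}\label{lem:norm}
Let $f\in C_c^\infty$ and $\sigma\in\R$. If $W^2r\ge1$, then
$\|P_rf\|_{H^\sigma}\le CN^\sigma$, where $C$ depends only on $d,f,\sigma,\theta$.
\end{lemma}

\begin{proof}
Differentiation of \eqref{P} gives
\[
\frac{-i\nabla-Ne_1}{W}\,P_rf=P_r\Big(\frac y2f-\frac i{W^2r}\nabla f\Big).
\]
The operator on the left has symbol $\zeta:=(\xi-Ne_1)/W$. Iterating, we find that
$\|\la\zeta\ra^m\widehat{P_rf}\|_2\le C_{m,f}$ for every $m$. It remains to observe
that
\[
(2\la\zeta\ra)^{-1/(1-\theta)}\le\frac{\la\xi\ra}N\le3\la\zeta\ra .
\]
The upper bound holds because $1\le W\le N$. The lower bound is clear if
$|\xi|\ge N/2$, and otherwise follows from $|\zeta|\ge N^{1-\theta}/2$.
\end{proof}

\begin{lemma}\label{lem:lens}
Let $M,R>0$, and set $\gamma=d(p-1)/2$ and
\begin{equation}\label{coeff}
r(t)=T-t+RW^{-2},\qquad\alpha=(Wr)^{-2},\qquad\beta=M^{p-1}(Wr)^{-\gamma}.
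\end{equation}
If $v\in C([0,T];H^k)$ solves \eqref{eq:v} with $w\in C_c^\infty$, then
$u(t):=MP_{r(t)}v(t)$ solves \eqref{NLS}, belongs to $C([0,T];H^k)$, and has datum in
$C_c^\infty$.
\end{lemma}

\begin{proof}
We have $u=MEg$, where $E=(Wr)^{-d/2}e^{i|x|^2/4r}$ and $g(t,x)=v(t,y)$. Since
$r'=-1$, the function $E$ solves $-iE_t+\Delta E=0$. Moreover $2\nabla E=i(x/r)E$, and
$\partial_t-(x/r)\cdot\nabla$ annihilates $y$. Hence, in the sense of distributions,
\begin{align*}
-iu_t+\Delta u&=ME\Big(-i\Big(\partial_t-\frac xr\cdot\nabla\Big)g+\Delta g\Big)\\
&=ME\,(-iv_t+\alpha\Delta_yv)=ME\,\beta F(v)=F(u).
\end{align*}
As $r>0$ on $[0,T]$, the function $u$ lies in $C([0,T];L^2)\cap L^\infty_{t,x}$, and
$u(0)\in C_c^\infty$. Now apply \eqref{persist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a profile $w$ equal to $1$ on the unit ball. One may take $w=\exp(1-1/\chi)$,
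extended by zero, where $0\le\chi\in C_c^\infty$ equals $1$ on that ball. Fix also a
real smooth $\psi$ supported in the unit ball, with $\int\psi=1$. Set
\[
w_1=w,\qquad w_2=(1+\delta)w,\qquad K=\frac\pi{(1+\delta)^{p-1}-1}.
\]
On the unit ball, the corresponding solutions \eqref{V} satisfy
$V_1(K)=e^{i\omega K}$ and $V_2(K)=-(1+\delta)e^{i\omega K}$. Thus
$|\la V_1(K)-V_2(K),\psi\ra|=2+\delta$. By Lemma~\ref{lem:ode} there is $R_0\ge1$ such
that, whenever
\begin{equation}\label{need}
\int_0^T\alpha\,dt\le\frac1{R_0},\qquad\int_0^T\beta\,dt=K,
\end{equation}
the solutions $v_1,v_2$ of \eqref{eq:v} with data $w_1,w_2$ exist on $[0,T]$ and obey
\begin{equation}\label{sep}
|\la v_1(T)-v_2(T),\psi\ra|>1.
\end{equation}

We now arrange \eqref{need} for the coefficients \eqref{coeff}, with $M=\eps N^{-s}$.
Substituting $\tau=W^2r$ and using $\gamma-2=(p-1)s_c$, we get
\[
\int_0^T\alpha\,dt=\int_R^{R+W^2T}\frac{d\tau}{\tau^2}\le\frac1R,\qquad
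\int_0^T\beta\,dt=\big(\eps N^{\theta s_c-s}\big)^{p-1}
\int_R^{R+W^2T}\frac{d\tau}{\tau^\gamma}.
\]
Since $\theta s_c-s>0$ and $W\ge1$, we can fix $N$ so large that $\int_0^T\beta>K$
when $R=R_0$. With $N$ fixed, $\int_0^T\beta$ is continuous in $R$ and tends to zero
as $R\to\infty$. It therefore equals $K$ for some $R>R_0$, and for this $R$ both parts
of \eqref{need} hold.

Let $u_j(t)=\eps N^{-s}P_{r(t)}v_j(t)$ be the solutions given by
Lemma~\ref{lem:lens}. Note that $W^2r\ge R\ge1$ on $[0,T]$. Lemma~\ref{lem:norm},
applied to $w$ with $\sigma=s$, gives $\|u_1(0)\|_{H^s}\le C\eps$. As
$u_2(0)=(1+\delta)u_1(0)$, this proves \eqref{size} and \eqref{close}. Finally, by
\eqref{sep}, the unitarity of $P_{r(T)}$, and Lemma~\ref{lem:norm} applied to $\psi$
with $\sigma=-s$,
\[
\eps N^{-s}<|\la u_1(T)-u_2(T),P_{r(T)}\psi\ra|
\le CN^{-s}\|u_1(T)-u_2(T)\|_{H^s}.
\]
This is \eqref{far}. The constants come only from Lemma~\ref{lem:norm} for the fixed
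functions $w$ and $\psi$, so they do not depend on $\delta$, $\eps$ or $T$. Fixing a
small $\eps$ and letting $\delta\to0$ gives the last assertion of the theorem.
\end{proof}

\section{Energy transfer: The cases $s>0$ and $s\le-d/2$}\label{sec:inflation}

We prove Theorem~\ref{thm:inflation}. The solutions are those of
\cite[\S\S4--5]{CCT2}, but lower semicontinuity lets us work with the $L^2$ estimate
of Lemma~\ref{lem:ode}. Write $[f]=\||\xi|^s\widehat f\|_2\in[0,\infty]$. We first find
a profile $w$ such that
\begin{equation}\label{growth}
[w]<\infty,\qquad\sup_{K>0}\,[V(K)]=\infty.
\end{equation}
Let $\phi(y)=\exp(-1/(1-|y|^2))$ for $|y|<1$, and $\phi(y)=0$ otherwise.

If $s>0$, take $w=\phi$. The function $\phi^{p-1}$ has no critical point in $0<|y|<1$.
Integrating by parts against test functions supported there, we see that $V(K)\to0$
weakly in $L^2$ as $K\to\infty$. If $[V(K)]$ were bounded, the convergence would be
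strong by Rellich's theorem. This is impossible, since $|V(K)|=\phi$.

If $s\le-d/2$, fix an integer $m\ge|s|$ and write $(Dg)_j=g_j-g_{j-1}$. Take
$w=\sum_jc_j\phi(\cdot-3je_1)$, where $c=D^mg$ and $g$ is a finitely supported real
sequence. Then $\widehat w(\xi)=O(|\xi|^m)$, so $[w]<\infty$. We can choose $g$ with
$\sum_jF(c_j)\ne0$. Otherwise, differentiation in $g$ would give
$\sum_j|c_j|^{p-1}(D^mh)_j=0$ for all finitely supported real $g$ and $h$, and this
fails when $g\ne0$ and $h$ is chosen with $D^mh=1$ on the support of $c$. For our
choice of $g$, the derivative of $\int V(\tau)\,dy$ at $\tau=0$ is $i\int F(w)\ne0$.
So for some $K>0$ the continuous function $\widehat{V(K)}$ is nonzero at the origin,
and $[V(K)]=\infty$. This proves \eqref{growth} in both cases.

Now fix $\kappa>0$ with $\kappa[w]<\eps$, and then $K>0$ with $\kappa[V(K)]>1/\eps$.
For small $\lambda>0$, put $A=\kappa\lambda^{s-d/2}$ and $T=KA^{1-p}$. The function
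$u(t,x)=Av(t,x/\lambda)$ solves \eqref{NLS} if $v$ solves \eqref{eq:v} with
$\alpha=\lambda^{-2}$ and $\beta=A^{p-1}$. Here $\int_0^T\beta=K$, and
\[
\int_0^T\alpha\,dt=T\lambda^{-2}=K\kappa^{1-p}\lambda^{(p-1)(s_c-s)}\to0
\qquad\text{as }\lambda\to0.
\]
Thus $T\to0$, and by Lemma~\ref{lem:ode} the solution $v$ exists on $[0,T]$ and
$v(T)\to V(K)$ in $L^2$. A change of variables gives
\[
\|u(t)\|_{H^s}=\kappa\,\big\|(\lambda^2+|\xi|^2)^{s/2}\,\widehat{v(t)}\big\|_2 .
\]
At $t=0$ this tends to $\kappa[w]<\eps$, by dominated convergence. At $t=T$, restrict
the integral to $1/n\le|\xi|\le n$, let $\lambda\to0$, and then let $n\to\infty$. The
result is $\liminf_{\lambda\to0}\|u(T)\|_{H^s}\ge\kappa[V(K)]>1/\eps$. Any
sufficiently small $\lambda$ therefore gives the required solution. \qed

\end{document}
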